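\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Manifolds with density as Ricci limits of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the manifolds with density that arise when $(n+1)$-manifolds with a lower Ricci curvature bound collapse to dimension $n$. We show that a lower bound on scalar curvature passes to the limit, with no loss, as a bound on weighted scalar curvature. It follows that the Bakry-\'Emery inequality does not characterize these limits, although by a theorem of Lott it does so in every higher codimension. We obtain smooth $\RCD(K,n+1)$ spaces that are not limits of manifolds of dimension at most $n+1$ with $\Ric\geq K$, and an $\RCD(0,n+1)$ cone for which no lower Ricci bound will do. The method is to add a Bochner formula for the directions that survive to a Bochner formula for the direction that collapses.
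\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of which manifolds with density are limits of ordinary Riemannian manifolds with a lower bound on Ricci curvature. Let $(X^n,g)$ be a Riemannian manifold with a positive density $h=e^{-f}$. For $q>0$ the Bakry-\'Emery tensor \cite{BE} is
\[ \Ric_f^q=\Ric+\Hess f-\frac1q\,df\otimes df. \]
If $(X,g,h\,d\vol)$ is a measured Gromov-Hausdorff limit of $(n+q)$-manifolds with $\Ric\geq K$, then $\Ric_f^q\geq K$. Lott \cite{Lo1} proved this for collapse with bounded sectional curvature, and in general it follows from the stability of the curvature-dimension condition \cite{LV,Stu}. Lott also proved the converse for closed $X$ and every integer $q\geq2$, by shrinking the fibers of a warped product with $S^q$. His construction uses the curvature of $S^q$, and as far as we know the case $q=1$ has remained open.

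This is the smooth case of a broader question: is every $\RCD(K,N)$ space, with $N$ an integer, a limit of manifolds of dimension at most $N$ with $\Ric\geq K$? De Philippis, Mondino and Topping observed that the cone over $\mathbb{RP}^2$ is a counterexample, because non-collapsed limits of $3$-manifolds are topological manifolds \cite{Sim,ST}, see \cite{DG}. That obstruction is topological and concerns non-collapsed spaces. We show that the converse fails for $q=1$, so that there are also counterexamples which are collapsed and smooth.

\begin{theorem}\label{NotLimit}
\begin{enumerate}
\item For every $n\geq2$ there are a smooth function $f$ on the unit sphere $S^n$ and a number $K>0$ such that $\Ric_f^1>K$, but $(S^n,e^{-f}d\vol)$ is not a limit of manifolds $M_i$ of dimension at most $n+1$ with $\Ric\geq K_i$ and $K_i\to K$.
\item For every $n\geq3$ there is an $\RCD(0,n+1)$ cone, homeomorphic to $\mathbb{R}^n$ and smooth away from its vertex, such that no neighborhood of the vertex is isomorphic to an open set in a limit of manifolds of dimension at most $n+1$ with any uniform lower Ricci bound.
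\end{enumerate}
\end{theorem}

Here limits are pointed measured Gromov-Hausdorff limits of complete manifolds without boundary, with normalized volume measures. An isomorphism is an isometry that preserves the measure up to a constant factor.

The reason for Theorem \ref{NotLimit} is that limits of codimension one satisfy a second curvature inequality. To state it, let $n\geq 2$ and let $(X,d,\m)$ be a limit of $(n+1)$-manifolds $(M_i,g_i)$ with $\Ric\geq K$. By a \emph{smooth piece} $(U,g,h)$ of $X$ we mean an open set $U\subset X$ on which $d$ is locally the distance of a smooth $n$-dimensional Riemannian metric $g$, and on which $\m=h\,d\vol_g$ with $h$ positive and locally Lipschitz. When $h$ is not smooth, the inequalities below are to be multiplied by $h$ and read in the sense of distributions.

\begin{theorem}[Weighted scalar curvature]\label{Scalar}
If in addition $\scal_{g_i}\geq S$ for all $i$, then on every smooth piece of $X$
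\[ \scal_g-2\,\frac{\Delta h}{h}\geq S. \]
\end{theorem}

The left side is $\scal+2\Delta f-2|\nabla f|^2$, the weighted scalar curvature with $q=1$ of \cite{Lo2}. The value of $K$ plays no role in the conclusion. The result is sharp: a closed manifold with smooth density is a limit of $(n+1)$-manifolds with $\scal\geq S$ and a uniform lower Ricci bound if and only if it satisfies this inequality, see Example \ref{Warped}. Nothing of the kind holds in codimension two, as the products of $X$ with small round $2$-spheres show.

We can always take $S=(n+1)K$ in Theorem \ref{Scalar}, but the proof gives more. Let
\[ b_2=2,\qquad b_n=\min\left\{\frac{n+1}{n-1},\ \frac{4(n+1)}{3n+1}\right\}\quad\text{for } n\geq3, \]
so that $1<b_n\leq2$.

\begin{theorem}\label{Ricci}
On every smooth piece of a limit of $(n+1)$-manifolds with $\Ric\geq K$,
\[ \scal_g-(1+b_n)\frac{\Delta h}{h}\geq(n+b_n)K. \]
\end{theorem}

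For comparison, the trace of $\Ric_f^1\geq K$ is this inequality with $b_n$ replaced by $0$. The constant $b_2=2$ is optimal, see Example \ref{Lens}. Both theorems have consequences that do not mention the density.

\begin{corollary}\label{Closed}
Suppose that closed $(n+1)$-manifolds $M_i$ with $\Ric\geq K$ converge in the Gromov-Hausdorff sense to a closed Riemannian $n$-manifold $(X,g)$, $n\geq2$.
\begin{enumerate}
\item The average of $\scal_g$ is at least $(n+b_n)K$.
\item If $\scal_{M_i}\geq S$, then $-2\Delta+\scal_g\geq S$ as an operator. In particular, if $S>0$ then $g$ is conformal to a metric of positive scalar curvature.
\end{enumerate}
\end{corollary}

Thus a smooth surface that is a limit of $3$-manifolds with $\Ric\geq2$ has area at most $\pi$. For $n\geq5$, the unit sphere $S^n$ can be a limit of $(n+1)$-manifolds with $\Ric\geq K$ only if $K\leq n-2+\frac{2}{n^2+1}$.

\begin{remark}
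We do not know the best value of $b_n$ for $n\geq3$. We also say nothing about the harder question of whether every $\RCD(K,N)$ space is a limit when the dimension of the manifolds is allowed to exceed $N$.
\end{remark}

The closest earlier work is Lott's paper \cite{Lo2}, which estimates the weighted scalar curvature of a smooth limit when the sectional curvatures are bounded. In that setting $M_i$ fibers over the limit. Under a lower Ricci bound there need not be a fibration, even in codimension one, as Anderson \cite{And} showed. Lower scalar curvature bounds are preserved by $C^0$ convergence of metrics \cite{Gro,Bam}, but not by Gromov-Hausdorff convergence alone \cite{LT}. Other restrictions that scalar curvature places on Ricci limits can be found in \cite{WXZZ}.

Several of our tools are known. Integral bounds for Ricci curvature in the directions of an almost splitting map come from the Bochner formula, as in \cite{CC,CM}. The behavior of Hessians under collapse was studied by Honda \cite{Hon}. Producing a last almost parallel form as the Hodge dual of the product of the others is a device found in Aubry's work \cite{Aub}. We believe it also occurs in recent work on Gromov's volume growth conjecture, and we claim no novelty for it. What we add is a choice of length for that form, and a correction of its divergence, which together make the error in one Bochner formula smaller than the gain in the other.

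In section 2 we explain the model case and set up approximating maps. Section 3 treats the horizontal directions, section 4 contains the pointwise inequality on which the argument rests, and section 5 treats the vertical direction. We prove the curvature inequalities in section 6 and Theorem \ref{NotLimit} in section 7.

\section{Motivation and the basic formulas}

\subsection{Two examples}
We begin with the two simplest ways in which a circle can collapse.

\begin{example}\label{Warped}
Let $(X^n,g)$ be closed and $h$ smooth. On $X\times S^1$ the metrics $g+\delta^2h^2d\vartheta^2$ are locally isometric to one another, and they converge to $(X,g,h\,d\vol)$, up to normalization, as $\delta\to0$. Their Ricci tensor is
\[ \Ric_f^1=\Ric_g-\frac{\Hess h}{h} \]
on horizontal vectors and $-\Delta h/h$ on the unit vertical vector, with no mixed terms. Their scalar curvature is therefore $\scal_g-2\Delta h/h$.
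\end{example}

The inequality $\Ric^1_f\geq K$ says nothing about the vertical direction, and this is why the construction does not give the converse for $q=1$. Vertical curvature can be increased by twisting the circle, at the expense of horizontal curvature.

\begin{example}\label{Lens}
The quotients of the unit sphere $S^3$ by cyclic subgroups of the Hopf circle have $\Ric=2$. They converge to the sphere of radius $\frac12$ with constant density. The limit has $\scal=8$, so equality holds in Theorem \ref{Ricci} with $n=2$ and $K=2$.
\end{example}

We will show that for every collapsing sequence the vertical gain is at most the horizontal loss.

\subsection{Bochner formulas}
Let $u:(\Omega^{n+1},g_\Omega)\to(U^n,g)$ be a smooth map. We write $\beta=\nabla du$ for its Hessian and $\tau=\tr\beta$ for its tension field. At each point choose, measurably, orthonormal bases $e_0,\dots,e_n$ and $E_1,\dots,E_n$ such that
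\[ du(e_0)=0,\qquad du(e_a)=\lambda_aE_a,\qquad 0\leq\lambda_1\leq\dots\leq\lambda_n. \]
Lower case indices run from $1$ to $n$ and upper case indices from $0$ to $n$. We put $\beta^a_{AB}=\langle\beta(e_A,e_B),E_a\rangle$ and $Y^a=\langle Y,E_a\rangle$. Functions and vector fields on $U$ are pulled back by $u$ without change of notation. Let
\[ Z=\beta-\tau\otimes e_0^\flat\otimes e_0^\flat,\qquad \eps=\max_a|\lambda_a-1|. \]
Each $Z^a$ is symmetric and trace free, and $Z^a_{AB}=\beta^a_{AB}$ unless $A=B=0$. Both $Z$ and $\eps$ vanish for the projection in Example \ref{Warped}.

The Eells-Sampson formula \cite{ES} is
\begin{equation}\label{ESformula}
\tfrac12\Delta|du|^2=|\beta|^2+\langle\nabla\tau,du\rangle+\langle\Ric,u^*g\rangle-\sum_{a\neq b}\lambda_a^2\lambda_b^2\sec_g(E_a,E_b).
\end{equation}
We also use Yano's form \cite{Yan} of the Bochner formula for a compactly supported vector field $\xi$,
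\begin{equation}\label{Yano}
\int\Ric(\xi,\xi)=\int(\Div\xi)^2+\tfrac12|d\xi^\flat|^2-\left|\tfrac12L_\xi g_\Omega\right|^2,
\end{equation}
where $|\omega|^2=\sum_{A<B}\omega_{AB}^2$ for a $2$-form $\omega$. By approximation, (\ref{Yano}) holds for fields of class $W^{1,2}$.

\subsection{Approximating maps}
From here through the proofs of Theorems \ref{Scalar} and \ref{Ricci} we fix $(n+1)$-manifolds $(M_i,g_i,\m_i)$ with $\Ric\geq K$ converging to $(X,d,\m)$, a smooth piece $(U,g,h)$, and a point $o\in U$. Let $W=\nabla\log h$. The letter $C$ denotes constants independent of $i$.

We realize all of the spaces in one proper metric space. Uniformly bounded functions $v_i$ on $M_i$ converge \emph{strongly} to $v\in L^2(\m)$ if for every $\delta>0$ there is a continuous compactly supported $\chi$ with $\|v-\chi\|_2<\delta$ and $\limsup\|v_i-\chi\|_2<\delta$. On bounded sets, this convergence is preserved when we compose finitely many such sequences with a continuous function. We need two standard facts about it.
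\begin{itemize}
\item If $w_i\to w$ strongly, then $(1-\Delta)^{-1}w_i\to(1-\Delta_\m)^{-1}w$ strongly, and the Dirichlet energies converge. This is the Mosco convergence of \cite{GMS}.
\item If $v_i\to v$ and $v_i'\to v'$ strongly, with convergence of the energies and with uniformly bounded gradients, then $\langle\nabla v_i,\nabla v_i'\rangle\to\langle\nabla v,\nabla v'\rangle$ strongly, see \cite{AH,Hon}.
\end{itemize}

\begin{lemma}\label{Maps}
There are a ball $B$ about $o$, bounded open sets $\Omega_i\subset M_i$, and, for large $i$, smooth maps $u_i:\Omega_i\to U$ with the following properties.
\begin{enumerate}
\item The images lie in a fixed compact coordinate ball, and the preimages of compact subsets of $B$ are compact.
\item $|du_i|+|\tau_i|\leq C$ and $\int_{\Omega_i}\eps_i^2\,d\m_i\to0$.
\item If $\Psi$ is a continuous function on $TU$ that vanishes outside the fibers over a compact subset of $B$, then
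\[ \int_{\Omega_i}\Psi(\tau_i)\,d\m_i\to\int_B\Psi(W)\,d\m. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x^1,\dots,x^n\in C_c^\infty(U)$ that are coordinates on a small ball $B(o,4r)\subset U$. The functions $\Delta_\m x^a=\Delta_gx^a+dx^a(W)$ are bounded. Take uniformly bounded $w_i^a\in C_c^\infty(M_i)$ converging strongly to $(1-\Delta_\m)x^a$, and let
\[ u_i^a=(1-\Delta)^{-1}w_i^a=\int_0^\infty e^{-t}e^{t\Delta}w_i^a\,dt. \]
Then $u_i^a$ and $\Delta u_i^a=u_i^a-w_i^a$ are uniformly bounded. So is $\nabla u_i^a$, by the Bakry-\'Emery estimate $\|\nabla e^{t\Delta}w\|_\infty\leq C(1+t^{-1/2})\|w\|_\infty$, see \cite{AGS}. By the two facts above,
\[ u_i^a\to x^a,\qquad \Delta u_i^a\to\Delta_\m x^a,\qquad \langle\nabla u_i^a,\nabla u_i^b\rangle\to\langle\nabla x^a,\nabla x^b\rangle \]
strongly. The first convergence is locally uniform because of the gradient bound.

Let $B=B(o,r)$ and $\Omega_i=B(o_i,2r)$, where $o_i\to o$. For large $i$, the functions $u_i^a$ are the coordinates of a map $u_i:\Omega_i\to B(o,3r)$ satisfying (1). The squares of its singular values are the eigenvalues of the matrix $\langle\nabla u_i^a,\nabla u_i^b\rangle g_{bc}(u_i)$, which converges to the identity in $L^2(\Omega_i)$. The coordinates of its tension field are
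\[ \Delta u_i^a+\Gamma^a_{bc}(u_i)\langle\nabla u_i^b,\nabla u_i^c\rangle. \]
They are bounded, and they converge strongly to $\Delta_\m x^a+\Gamma^a_{bc}g^{bc}=dx^a(W)$. This gives (2) and (3).
\end{proof}

We replace $\Omega_i$ by its oriented double cover, with half of the lifted measure. This does not affect the properties in the lemma. We now drop the index $i$. An integral with no domain indicated is over $\Omega_i$ with respect to $\m_i$, and limits are taken as $i\to\infty$.

Fix $\eta\in C_c^\infty(B)$ and set
\[ \psi=\eta^2,\qquad I=\int_Bd\psi(W)\,d\m=\int_B\langle\nabla\psi,\nabla h\rangle\,d\vol_g. \]

\section{The horizontal estimate}

In this section we compute the limit of the Eells-Sampson formula.

\begin{lemma}\label{FirstH}
We have
\[ \int\psi\left(|\beta|^2-|\tau|^2+\langle\Ric,u^*g\rangle\right)\to\int_B\psi\,\scal_g\,d\m+I. \]
In particular, $\beta$ and $Z$ are bounded in $L^2$ over the preimage of any compact subset of $B$.
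\end{lemma}

\begin{proof}
Multiply (\ref{ESformula}) by $\psi$ and integrate by parts. Since $\int\Delta(\psi\circ u)=0$, the left side of the statement is equal to
\[ \int\tfrac12(|du|^2-n)\Delta(\psi\circ u)+\langle\tau,du\,du^*\nabla\psi\rangle+\psi\sum_{a\neq b}\lambda_a^2\lambda_b^2\sec_g(E_a,E_b). \]
The function $\Delta(\psi\circ u)$ is bounded, because $du$ and $\tau$ are. So the integrand is $d\psi(\tau)+\psi\,\scal_g+O(\eps)$, and the limit follows from Lemma \ref{Maps}. The last assertion holds because $\langle\Ric,u^*g\rangle\geq K|du|^2$ and $\eta$ is arbitrary.
\end{proof}

By the Cauchy-Schwarz inequality, any term of size $O(\eps(1+|\beta|))$ that is supported over a fixed compact subset of $B$ now has integral tending to zero. We use this throughout.

The tensor $Z$ need not tend to zero in $L^2$, as Example \ref{Lens} shows. However, the components that we need tend to zero weakly. Call a sequence of sections of $u^*TU$ a \emph{test field} if it has the form $P=Y+\chi\tau$, where the vector field $Y$ and the function $\chi$ are smooth, compactly supported in $B$, and independent of $i$.

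\begin{lemma}\label{Weak}
Let $P$ be a test field.
\begin{enumerate}
\item $\int\langle Z(e_0,e_0),P\rangle\to0$.
\item If $\phi$ is a sequence of locally Lipschitz functions with $|\phi-1|\leq C\eps$ and $|d\phi|\leq C|\beta|$, then $\int\sum_aP^a\,d\phi(e_a)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y'$ is a smooth vector field compactly supported in $B$, then $\|\chi\tau-Y'\|_2\to\|\chi W-Y'\|_2$ by Lemma \ref{Maps}. We can make the limit as small as we like while keeping the support of $Y'$ in a fixed compact set. Since $Z$ and $d\phi$ are bounded in $L^2$ there, it is enough to treat $P=Y$. Note that the divergence of the $1$-form $u^*Y^\flat$ is bounded, since it involves only $Y$, $\nabla Y$, $du$ and $\tau$.

For (2), up to a term $O(\eps|\beta|)$ the integrand is $\langle u^*Y^\flat,d\phi\rangle$. Its integral is $-\int(\phi-1)\,\Div(u^*Y^\flat)$, which tends to zero.

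For (1), we have $Z(e_0,e_0)=-\sum_a\beta(e_a,e_a)$. Up to a term $O(\eps|\beta|)$ we may insert a factor $\lambda_a^2$ in this sum. Let $G=du\,du^*-\mathrm{Id}$, a smooth endomorphism of $u^*TU$ with $|G|\leq C\eps$. Differentiating $G$ and using the symmetry of $\beta$ gives
\[ \sum_a\lambda_a^2\langle\beta(e_a,e_a),Y\rangle=\sum_A\langle(\nabla_{e_A}G)\,du(e_A),Y\rangle-\tfrac12\langle d(\tr G),u^*Y^\flat\rangle. \]
Integrate by parts to remove the derivatives from $G$. What remains is $G$ multiplied by bounded quantities, so the integral tends to zero.
\end{proof}

Since $|\beta|^2-|\tau|^2=|Z|^2+2\langle Z(e_0,e_0),\tau\rangle$, the two lemmas give the following.

\begin{proposition}\label{Horizontal}
We have
\[ \int\psi\,\langle\Ric,u^*g\rangle=\int_B\psi\,\scal_g\,d\m+I-\int\psi|Z|^2+o(1). \]
\end{proposition}

So $\int\psi|Z|^2$ is the horizontal curvature that is lost in comparison with the warped product.

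\section{A pointwise inequality}

Now we construct a vector field in the kernel of $du$. Let $\theta$ be the smooth vector field on $\Omega$ defined by $\iota_\theta\,d\vol_\Omega=u^*d\vol_g$. On the open set $\Omega'$ where $du$ has rank $n$, choose the sign of $e_0$ so that
\[ \theta=\lambda_1\cdots\lambda_n\,e_0. \]
Then $e_0$ is smooth on $\Omega'$. We have $|\nabla\theta|\leq C|\beta|$, and $\Div(\eta\theta)=0$ because $u^*(\eta\,d\vol_g)$ is closed.

The derivative of the length of $\theta$ involves all $n$ singular values, and this is too large for our purposes. We use a different length. On $\Omega'$ let
\[ \phi=\lambda_1\quad\text{if } n\geq3,\qquad \phi=\left(\frac{\lambda_1^{-4}+\lambda_2^{-4}}{2}\right)^{-1/4}\quad\text{if } n=2, \]
and let $s_a=\phi/\lambda_a$. Outside $\Omega'$ put $\phi=s_a=0$. Then $s_a\leq2^{1/4}$, and $\phi-1$ and $s_a-1$ are $O(\eps)$.

\begin{lemma}\label{Derivative}
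The function $\phi$ and the vector field $\phi e_0$ are locally Lipschitz on $\Omega$. Their derivatives vanish almost everywhere outside $\Omega'$. Almost everywhere on $\Omega'$,
\[ \langle\phi\nabla_{e_A}e_0,e_a\rangle=-s_a\beta^a_{A0},\qquad d\phi(e_A)=\sum_bp_bZ^b_{bA}, \]
where $p_b=\delta_{1b}$ if $n\geq3$ and $p_b=\frac12s_b^5$ if $n=2$.
\end{lemma}

\begin{proof}
The first formula is the derivative of $du(e_0)=0$. For the second, suppose that $n\geq3$. The function $\lambda_1=\min_{|E|=1}|du^*E|$ is locally Lipschitz. At a point of $\Omega'$ where it is differentiable, extend $E_1$ to a unit section $E$ that is parallel at that point. The smooth function $|du^*E|$ touches $\lambda_1$ from above, so the two have the same derivative, namely $\beta^1_{1A}$. If $n=2$, we differentiate $\phi^{-4}=\frac12\tr(du\,du^*)^{-2}$ instead.

The formulas bound the derivatives of $\phi$ and $\phi e_0$ on $\Omega'$ by $C|\beta|$. Both are continuous on $\Omega$ and vanish outside $\Omega'$, so the remaining assertions follow.
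\end{proof}

Define a $2$-form $\Xi$ almost everywhere by
\begin{equation}\label{Xi}
\Xi_{a0}=d\phi(e_a)+s_aZ^a_{00},\qquad \Xi_{ab}=s_aZ^a_{b0}-s_bZ^b_{a0}.
\end{equation}
This is the part of $d(\phi e_0^\flat)$ that does not involve $\tau$.

\begin{proposition}\label{Pointwise}
Almost everywhere, $\frac12|\Xi|^2\leq\frac1{b_n}|Z|^2$.
\end{proposition}

\begin{proof}
We may work on $\Omega'$. Let $D_a=\sum_A(Z^a_{AA})^2$. Since $Z^a$ is trace free, the Cauchy-Schwarz inequality gives, for all real $p$ and $s$,
\begin{equation}\label{Kato}
(pZ^a_{aa}+sZ^a_{00})^2\leq\left(p^2+s^2-\frac{(p+s)^2}{n+1}\right)D_a.
\end{equation}
Recall also that each off-diagonal entry of $Z^a$ is counted twice in $|Z|^2$.

First let $n\geq3$, so that $s_1=1$ and $s_a\leq1$. For $a\geq2$ in the second line and $a\neq b$ in the third, we have
\begin{align*}
\Xi_{10}^2&=(Z^1_{11}+Z^1_{00})^2\leq\frac{2(n-1)}{n+1}\,D_1,\\
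\Xi_{a0}^2&=(Z^1_{1a}+s_aZ^a_{00})^2\leq\left(\frac12+\frac n{n+1}\right)\left(2(Z^1_{1a})^2+D_a\right),\\
\Xi_{ab}^2&\leq2(Z^a_{b0})^2+2(Z^b_{a0})^2.
\end{align*}
The coefficients $\frac{2(n-1)}{n+1}$, $\frac12+\frac n{n+1}$ and $1$ are at most $2/b_n$, and different components of $\Xi$ use different entries of $Z$. Adding the inequalities gives the result.

Now let $n=2$. Then $s_1^4+s_2^4=2$, so $s_1^2+s_2^2\leq2$ and $0\leq p_a\leq s_a$. Hence
\[ \Xi_{12}^2\leq2(Z^1_{20})^2+2(Z^2_{10})^2. \]
The coefficient in (\ref{Kato}) for $(p_1,s_1)$ is $\frac23(p_1^2-p_1s_1+s_1^2)\leq\frac23s_1^2$, so
\[ \Xi_{10}^2=(p_1Z^1_{11}+s_1Z^1_{00}+p_2Z^2_{21})^2\leq\left(\tfrac23s_1^2+\tfrac18s_2^{10}\right)\left(D_1+2(Z^2_{21})^2\right). \]
Write $s_1^2=\sqrt2\,t$ with $0\leq t\leq1$, so that $s_2^4=2(1-t^2)$. Since $(1-t)(1+t)^2\leq\frac{32}{27}<\frac43$,
\[ \tfrac23s_1^2+\tfrac18s_2^{10}\leq\tfrac{2\sqrt2}{3}\,t+\tfrac{\sqrt2}{2}(1-t^2)^2\leq\tfrac{2\sqrt2}{3}<1. \]
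The same argument applies to $\Xi_{20}$ with the indices exchanged. Adding gives $|\Xi|^2\leq|Z|^2$.
\end{proof}

\section{The vertical estimate}

We would like to apply (\ref{Yano}) to $V=\eta\phi e_0$. Its exterior derivative is controlled by Proposition \ref{Pointwise}, but its divergence is not small. We can remove the divergence, without changing the exterior derivative, because $V$ is close to the divergence free field $\eta\theta$.

\begin{lemma}\label{Correct}
There are functions $w$ of class $W^{2,2}$, supported over a fixed compact subset of $B$, such that $\|\nabla w\|_2\to0$ and $\|\Div(V-\nabla w)\|_2\to0$.
\end{lemma}

\begin{proof}
Let $v\in W_0^{1,2}(\Omega)$ solve $\Delta v-v=\Div V$. The field $V$ is Lipschitz with compact support, so $v$ is locally of class $W^{2,2}$. Since $\Div(\eta\theta)=0$,
\[ \int|\nabla v|^2+v^2=\int\langle V,\nabla v\rangle=\int\langle V-\eta\theta,\nabla v\rangle. \]
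As $|V-\eta\theta|\leq C\eps$, it follows that $\|v\|_{W^{1,2}}\to0$. Choose $\zeta\in C_c^\infty(B)$ equal to $1$ on the support of $\eta$ and let $w=\zeta v$. The gradient and Laplacian of $\zeta\circ u$ are bounded, so $\|\nabla w\|_2\to0$ and
\[ \Div(V-\nabla w)=-\zeta v-2\langle\nabla(\zeta\circ u),\nabla v\rangle-v\,\Delta(\zeta\circ u) \]
tends to zero in $L^2$.
\end{proof}

\begin{proposition}\label{Vertical}
The vector fields $\xi=V-\nabla w$ satisfy $\|\xi-\eta e_0\|_2\to0$ and
\[ \int\Ric(\xi,\xi)\leq I+\frac1{b_n}\int\psi|Z|^2+o(1). \]
\end{proposition}

\begin{proof}
The first assertion is clear. For the second we estimate the three terms in (\ref{Yano}). The divergence term tends to zero by Lemma \ref{Correct}. By Lemma \ref{Derivative}, almost everywhere
\begin{align}
\langle\nabla_{e_a}V,e_0\rangle&=d\eta(E_a)+\eta\,d\phi(e_a)+O(\eps),\label{V1}\\
\langle\nabla_{e_0}V,e_a\rangle&=-\eta\tau^a-\eta s_aZ^a_{00}+O(\eps),\label{V2}\\
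\langle\nabla_{e_a}V,e_b\rangle&=-\eta s_bZ^b_{a0}.\label{V3}
\end{align}
These also hold outside $\Omega'$, where $\eps\geq1$.

Consider the exterior derivative. Let $P=\nabla\eta+\eta\tau$. Since $d\xi^\flat=dV^\flat$, comparing (\ref{V1})--(\ref{V3}) with (\ref{Xi}) gives
\[ d\xi^\flat(e_a,e_0)=P^a+\eta\,\Xi_{a0}+O(\eps),\qquad d\xi^\flat(e_a,e_b)=\eta\,\Xi_{ab}. \]
Now $\eta P$ is a test field and $s_a=1+O(\eps)$, so Lemma \ref{Weak} shows that $\int\eta\sum_aP^a\,\Xi_{a0}\to0$. By Lemma \ref{Maps} and Proposition \ref{Pointwise} we obtain
\begin{equation}\label{Skew}
\int\tfrac12|d\xi^\flat|^2\leq\tfrac12\int_B|\nabla\eta+\eta W|^2\,d\m+\frac1{b_n}\int\psi|Z|^2+o(1).
\end{equation}

It remains to bound the norm of $T=\frac12L_\xi g_i=\frac12L_Vg_i-\Hess w$ from below. Let $Y$ be a smooth vector field compactly supported in $B$, and define
\[ Q=u^*Y^\flat\otimes\theta^\flat+\theta^\flat\otimes u^*Y^\flat. \]
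Then $|Q|^2=2|Y|^2+O(\eps)$ and $|\nabla Q|\leq C(1+|\beta|)$. Since $\|\nabla w\|_2\to0$,
\[ \int\langle\Hess w,Q\rangle=-\int\langle dw,\Div Q\rangle\to0. \]
By (\ref{V1}) and (\ref{V2}),
\[ \left\langle\tfrac12L_Vg_i,Q\right\rangle=\langle Y,\nabla\eta-\eta\tau\rangle+\eta\sum_aY^a\left(d\phi(e_a)-Z^a_{00}\right)+O(\eps(1+|\beta|)). \]
The integral of the middle term tends to zero by Lemma \ref{Weak}. From $|T|^2\geq2\langle T,Q\rangle-|Q|^2$ we therefore get
\[ \liminf\int|T|^2\geq\int_B\left(2\langle Y,\nabla\eta-\eta W\rangle-2|Y|^2\right)d\m. \]
Letting $Y$ approach $\frac12(\nabla\eta-\eta W)$ in $L^2$ gives
\begin{equation}\label{Sym}
\liminf\int|T|^2\geq\tfrac12\int_B|\nabla\eta-\eta W|^2\,d\m.
\end{equation}
Finally,
\[ \tfrac12|\nabla\eta+\eta W|^2-\tfrac12|\nabla\eta-\eta W|^2=d\psi(W), \]
so the result follows from (\ref{Yano}), (\ref{Skew}) and (\ref{Sym}).
\end{proof}

\section{The curvature inequalities}

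Combining Propositions \ref{Horizontal} and \ref{Vertical}, we have for every $0\leq b\leq b_n$
\begin{equation}\label{Main}
\limsup\int\psi\,\langle\Ric,u^*g\rangle+b\,\Ric(\xi,\xi)\leq\int_B\psi\,\scal_g\,d\m+(1+b)I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Ricci}]
Take $b=b_n$. The integrand on the left of (\ref{Main}) is at least $K\psi|du|^2+b_nK|\xi|^2$, and the integral of this tends to $(n+b_n)K\int_B\psi\,d\m$. Thus
\begin{equation}\label{WeakRicci}
\int_U\Big(\big(\scal_g-(n+b_n)K\big)\psi h+(1+b_n)\langle\nabla\psi,\nabla h\rangle\Big)\,d\vol_g\geq0
\end{equation}
whenever $\psi$ is the square of a function in $C_c^\infty(B)$.

If $\psi\in C_c^\infty(B)$ is any nonnegative function, take $\zeta\in C_c^\infty(B)$ equal to $1$ on its support. Then $\psi+\delta\zeta^2$ is the square of $\zeta\sqrt{\psi+\delta}$, and we can let $\delta\to0$. Since $o$ was arbitrary, a partition of unity and mollification extend (\ref{WeakRicci}) to all nonnegative Lipschitz $\psi$ with compact support in $U$.
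\end{proof}

\begin{proof}[Proof of Theorem \ref{Scalar}]
Take $b=1$. The integrand on the left of (\ref{Main}) is $\langle\Ric,A\rangle$, where
\[ A=\psi\,u^*g+\xi^\flat\otimes\xi^\flat. \]
The tensor $A$ is nonnegative. Since $u^*g+e_0^\flat\otimes e_0^\flat=g_i+O(\eps)$ and $\|\xi-\eta e_0\|_2\to0$, we have $\|A-\psi g_i\|_1\to0$. So the least eigenvalue $\mu\geq0$ of $A$ satisfies $\|\mu-\psi\|_1\to0$. Both $\Ric-Kg_i$ and $A-\mu g_i$ are nonnegative, and hence
\begin{align*}
\langle\Ric,A\rangle&=\langle\Ric-Kg_i,A\rangle+K\,\tr A\\
&\geq\mu\big(\scal_{g_i}-(n+1)K\big)+K\,\tr A\\
&\geq\mu\big(S-(n+1)K\big)+K\,\tr A.
\end{align*}
The integral of the last line tends to $S\int_B\psi\,d\m$. Therefore
\begin{equation}\label{WeakScalar}
\int_U\Big((\scal_g-S)\psi h+2\langle\nabla\psi,\nabla h\rangle\Big)\,d\vol_g\geq0.
\end{equation}
As before, this extends to all nonnegative Lipschitz $\psi$ with compact support in $U$.
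\end{proof}

\begin{proof}[Proof of Corollary \ref{Closed}]
Along a subsequence the normalized volume measures converge to a measure $\m$ of full support \cite{CC}, and $(X,d_g,\m)$ satisfies $\mathrm{CD}(K,n+1)$. By a theorem of Han \cite{Han}, a measure of full support on a closed Riemannian manifold that satisfies this condition has a positive Lipschitz density $h$. So all of $X$ is a smooth piece.

Taking $\psi=1/h$ in (\ref{WeakRicci}) gives (1), since $\langle\nabla\psi,\nabla h\rangle=-|W|^2\leq 0$. For (2), let $v$ be smooth and take $\psi=v^2/h$ in (\ref{WeakScalar}). Then
\[ \langle\nabla\psi,\nabla h\rangle=2v\langle\nabla v,W\rangle-v^2|W|^2\leq|\nabla v|^2, \]
so $-2\Delta+\scal_g\geq S$. Suppose that $S>0$. If $n\geq3$, the conformal Laplacian is positive because $\frac{4(n-1)}{n-2}>2$. If $n=2$, taking $v=1$ shows that the Euler characteristic is positive. In either case $g$ is conformal to a metric of positive scalar curvature.
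\end{proof}

\section{Spaces that are not limits}

We finish with the examples for Theorem \ref{NotLimit}. Each is $n$-dimensional with a nonconstant density, and this already excludes approximation by manifolds of dimension at most $n$. Indeed, by Cheeger and Colding \cite{CC}, a limit of such manifolds either has Hausdorff dimension at most $n-1$, or its measure is a constant multiple of $n$-dimensional Hausdorff measure. After passing to a subsequence, we therefore only need to consider manifolds of dimension $n+1$.

\begin{example}\label{Sphere}
Choose $K$ with
\[ \frac{n(n-1)}{n+b_n}<K<n-1, \]
and let $f$ be a nonconstant smooth function on the unit sphere $S^n$. If $f$ is small enough in $C^2$ then $\Ric_f^1>K$, so $(S^n,e^{-f}d\vol)$ is an $\RCD(K,n+1)$ space.

Suppose that it is a limit of $(n+1)$-manifolds with $\Ric\geq K_i$, where $K_i\to K$. These manifolds are eventually closed, and Corollary \ref{Closed} applies with any $K'<K$. This gives $n(n-1)\geq(n+b_n)K$, a contradiction. Part (1) of Theorem \ref{NotLimit} follows.
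\end{example}

\begin{example}\label{Cone}
Let $n\geq3$, and consider the completion of
\[ g=dr^2+\frac{n-2}{n-1}\,r^2g_{S^{n-1}},\qquad h=r, \]
where $g_{S^{n-1}}$ is the unit round metric. The cross section has dimension $n-1$ and Ricci curvature $n-1$, so it is an $\RCD(n-1,n)$ space. The measure $h\,d\vol_g$ is $r^n\,dr$ times the volume of the cross section. Ketterer \cite{Ket} proved that the Euclidean cone over an $\RCD(N-1,N)$ space, with the weight $r^N$, is $\RCD(0,N+1)$. So our cone is $\RCD(0,n+1)$.

Away from the vertex,
\[ \Ric_g=\frac{\Hess h}{h}=\frac{g-dr^2}{r^2}. \]
Thus $\Ric_f^1=0$, while
\[ \scal_g-2\,\frac{\Delta h}{h}=-\frac{n-1}{r^2}. \]
If a neighborhood of the vertex were isomorphic to an open set in a limit of $(n+1)$-manifolds with $\Ric\geq K$, then its complement of the vertex would be a smooth piece. Theorem \ref{Scalar}, with $S=(n+1)K$, would then bound $-(n-1)/r^2$ from below as $r\to0$. This is impossible, and part (2) of Theorem \ref{NotLimit} follows.
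\end{example}

\end{document}
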